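\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{^{\intercal}}
\newcommand{\hC}{\widehat C}
\newcommand{\hp}{\hat p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Classification of instabilities for arbitrary nonideal reaction--diffusion networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Cross--Hohenberg instabilities molecular interactions can trigger in a thermodynamically consistent reaction--diffusion (RD) system with any number of species and any reaction network. For a homogeneous state that is stable for some local free energy, such as the ideal one, we settle all six types by necessary and sufficient conditions. These involve only the matrix $C$ describing the response of the reactions to the chemical potentials. Waves (type I-o) are possible exactly when $C+C^\intercal$ has a positive eigenvalue. Conserved oscillations (type II-o) are possible exactly when there are at least two conservation laws and $\ker C\neq\ker C^\intercal$. Interactions alone never produce a Turing onset (type I-s). In particular, the recently reported absence of waves in the nonideal Brusselator relies on equal interfacial coefficients, and we give the exact wave threshold for unequal ones.
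\end{abstract}

\maketitle

\section{Introduction}

Since the work of Turing~\cite{turing}, patterns in reaction--diffusion (RD) systems have been traced back to instabilities of a homogeneous state. Cross and Hohenberg~\cite{cross} sorted these into three spatial types, each either stationary or oscillatory. For linear diffusion, general conditions for Turing and wave instabilities are available~\cite{villar}. Long-wave instabilities of mass-conserving networks can be read from an effective diffusion matrix~\cite{brauns,weyer}, and their oscillatory version is associated with two conservation laws~\cite{thiele23}.

Nonideal mixtures can also demix through molecular interactions~\cite{cahn}. Combining such interactions with mass-action kinetics gives finite-wavelength oscillations with only two species~\cite{osmanovic}. In nonreciprocal Cahn--Hilliard models, unequal interfacial coefficients give a stationary finite-wavelength onset~\cite{thiele21}. Thermodynamic consistency is more restrictive, because the same chemical potentials must drive reactions and diffusion~\cite{carati}.

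For consistent models, Aslyamov \emph{et al.}~\cite{aslyamov} factorized the Jacobian into a kinetic and an energetic matrix. They used this to classify stationary instabilities, leaving oscillatory ones aside. Pseudo-detailed-balanced and complex-balanced networks have Lyapunov functionals~\cite{avanzini24,avanzini26}, although Evans \emph{et al.}~\cite{evans} found growing oscillatory modes in complex-balanced states with a nonconvex free energy. Closest to the present work, Kumar, Esposito and Aslyamov~\cite{kumar} carried out the Cross--Hohenberg classification for the two-species Brusselator with equal diagonal interfacial coefficients. They found types I-s, III-s and III-o, excluded the other three, and proposed extending the analysis to other networks and more species.

Here we treat all networks, all numbers of species, and general interaction matrices. For each type, we decide exactly when the interactions can make it the first instability of a given homogeneous state. The conditions do not involve the diffusion coefficients. The main difficulty is sufficiency, since the chosen mode must be destabilized while all others, at every wavenumber, remain stable.

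Section~\ref{sec:model} introduces the model. Section~\ref{sec:lin} develops the stability analysis. Section~\ref{sec:class} states and proves the classification and applies it to examples. Section~\ref{sec:concl} concludes.

\section{Nonideal reaction--diffusion model}\label{sec:model}

Consider $N$ internal species with concentrations $x_i$ and free energy, in units of $RT$,
\begin{align}
F=\int dV\Big[&\sum_i x_i(\mu_i^0+\ln x_i-1)\nonumber\\
&+\frac12\sum_{ij}\big(U_{ij}x_ix_j+K_{ij}\nabla x_i\cdot\nabla x_j\big)\Big].
\end{align}
The matrices $U$ and $K$ are symmetric. We take $K>0$ (positive definite), except that the reference mixture below has $K=0$. The chemical potentials are
\begin{equation}
\mu_i=\mu_i^0+\ln x_i+\sum_j\big(U_{ij}x_j-K_{ij}\nabla^2x_j\big).
\end{equation}
Reaction $\rho$ has reactant and product vectors $\nu_{+\rho}$ and $\nu_{-\rho}$. The vectors $S_\rho=\nu_{-\rho}-\nu_{+\rho}$ are the columns of the stoichiometric matrix $S$. As in Refs.~\onlinecite{aslyamov,kumar}, the fluxes are $j_{\pm\rho}=s_{\pm\rho}\exp(\nu_{\pm\rho}\cdot\mu)$, where the constants $s_{\pm\rho}\ge0$ absorb the chemostats. The dynamics is
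\begin{equation}\label{eq:rd}
\partial_tx_i=D_i\nabla\cdot(x_i\nabla\mu_i)+\sum_\rho S_{i\rho}(j_{+\rho}-j_{-\rho}),
\end{equation}
with $D_i>0$. Nonreacting species are allowed.

\section{Linear stability analysis}\label{sec:lin}

Let $x^*$ be a positive homogeneous steady state with chemical potentials $\mu^*$. A perturbation with squared wavenumber $\theta$ evolves with the Jacobian~\cite{aslyamov}
\begin{equation}\label{eq:J}
J(\theta)=B(\theta)M(\theta)=(C-\theta A)(H+\theta K),
\end{equation}
where $A=\diag(D_ix_i^*)$, $H=\diag(1/x_i^*)+U$, and
\begin{equation}\label{eq:C}
C=\sum_\rho S_\rho\big(j^*_{+\rho}\nu_{+\rho}-j^*_{-\rho}\nu_{-\rho}\big)\T .
\end{equation}
We write $\Omega(\theta)$ for the largest real part of an eigenvalue of $J(\theta)$. A matrix or polynomial is \emph{Hurwitz} if all its eigenvalues or roots have negative real part.

Interactions act explicitly through $M$, and implicitly by moving the steady state~\cite{kumar}. To isolate the explicit effect, we hold $x^*$ and $\mu^*$ fixed by setting $\mu^0=\mu^*-\ln x^*-Ux^*$. Then $C$ and $A$ are fixed, while the symmetric matrices $H$ and $K>0$ are arbitrary.

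We use only that $A$ is symmetric and positive definite. A change of variables $\delta x=T\delta x'$ preserves Eq.~\eqref{eq:J}, with $M\to T\T MT$ and $B\to T^{-1}B(T^{-1})\T$. We may therefore normalize any one positive definite $H$ to the identity $I$.

If $J(\theta)u=\lambda u$ and $z=M(\theta)u$, then
\begin{equation}\label{eq:lyap}
(u^\dagger Mu)\re\lambda=z^\dagger(C_s-\theta A)z,\qquad C_s=\tfrac12(C+C\T).
\end{equation}
The form $-\delta\mu\T C_s\,\delta\mu$ is the chemical excess entropy production of Glansdorff and Prigogine~\cite{gp}.

\subsection{Long waves and types of onset}

Let $n=\rank C$ and $m=N-n$. In the nondegenerate case $\rank C=\rank S$, the space $\ker C\T=\ker S\T$ consists of the conservation laws, and $m$ is their number. The classification holds with $m=\dim\ker C$ in every case.

In a basis where $m$ rows of $C$ vanish, those rows of $\theta\sigma-J(\theta)$ are divisible by $\theta$. Hence $\theta^{-m}\det(\theta\sigma-J)$ is a polynomial in $\theta$ and $\sigma$. We define
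\begin{subequations}
\begin{align}
p(\lambda)&=\lambda^{-m}\det(\lambda-CH),\\
r(\sigma)&=\lim_{\theta\to0}\theta^{-m}\det\big(\theta\sigma-J(\theta)\big).
\end{align}
\end{subequations}
The $n$ roots of $p$ are the rates of the homogeneous reactive modes. The roots of $r$ describe the conserved modes, $\lambda\simeq\theta\sigma$. Neither polynomial depends on $K$.

The terms of total degree $m$ in $\det(\lambda-J(\theta))$ sum to $\theta^mr(\lambda/\theta)$. Therefore
\begin{equation}\label{eq:rends}
r(\sigma)=p(0)\sigma^m+\dots+d_0\det H,
\end{equation}
where $d_0=\lim_{\theta\to0}\theta^{-m}\det(-B)$. For $m=0$ this reads $r=p(0)=d_0\det H$, and conditions on the roots of $r$ are void.

We call $(H,K)$ \emph{stable} if $p$, $r$, and all $J(\theta)$ with $\theta>0$ are Hurwitz. We call it \emph{unstable} if $\Omega(\theta)>0$ for some $\theta$.

\begin{lemma}\label{lem:open}
(a) If $p$ and $r$ are Hurwitz on a compact set of pairs $(H,K)$, there is $\theta_0>0$ such that $J(\theta)$ is Hurwitz on this set for $0<\theta\le\theta_0$.

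(b) Stability is an open condition among pairs with $K>0$, and among pairs with $H>0$, $K=0$.

(c) If $(H,K)$ is stable and $K>0$, then $H>0$, $d_0>0$, and $\det(-B(\theta))>0$ for all $\theta>0$.
\end{lemma}

\begin{proof}
(a) As $\theta\to0$, $n$ eigenvalues tend to the roots of $p$. Since $p(0)>0$, $r$ has degree $m$. By Rouch\'e's theorem, the other $m$ eigenvalues are $\theta\sigma_k$, with $\sigma_k$ tending to the roots of $r$. Both limits are locally uniform in $(H,K)$.

(b) As $\theta\to\infty$, $J/\theta^2\to-AK$ in the first case and $J/\theta\to-AH$ in the second. Both limits are Hurwitz. Part (a) covers small $\theta$, and the remaining range is compact.

(c) $M(\theta)$ is nonsingular for $\theta>0$, and also for $\theta=0$ by Eq.~\eqref{eq:rends}. It is positive definite for large $\theta$, hence for all $\theta\ge0$. The signs follow from $r(0)>0$ and $\det(-J)>0$.
\end{proof}

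An \emph{onset} is a point $t_c$ on a continuous path $(H_t,K_t)$, with $K_t>0$, that is stable just below $t_c$ and unstable just above. By Lemma~\ref{lem:open}(b), at $t_c$ the imaginary axis contains at least one of the following:
\begin{itemize}
\item an eigenvalue of $J(\theta_c)$ for some $\theta_c>0$ (type I);
\item a root of $r$, with $m\ge1$ (type II);
\item a root of $p$ (type III).
\end{itemize}
The onset is \emph{pure} if only one of these alternatives occurs. It is then stationary (s) if zero is among the critical values, and oscillatory (o) otherwise.

A \emph{reference} is a matrix $H_0>0$ such that $(H_0,0)$ is stable. For example, $H_0=\diag(1/x_i^*)$ is a reference when the ideal RD system is stable. Matrices near a reference are references. Also, $(H_0,\kappa H_0)$ is stable for all $\kappa>0$, since its Jacobian is $(1+\kappa\theta)BH_0$. In the rest of this section we assume that a reference exists.

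\subsection{Duality between reactive and conserved modes}

Let the columns of $R$ and $L$ be orthonormal bases of $\ker C$ and $\ker C\T$. In the bases of a singular value decomposition of $C$,
\begin{equation}
B=\begin{pmatrix}C_1+O(\theta)&O(\theta)\\O(\theta)&-\theta L\T AR\end{pmatrix},
\end{equation}
with $C_1$ invertible. Since $d_0\ne0$, $L\T AR$ is invertible too. Block inversion gives
\begin{equation}\label{eq:Chat}
\hC\equiv\lim_{\theta\to0}\theta B^{-1}=-R(L\T AR)^{-1}L\T .
\end{equation}
This matrix has rank $m$, and
\begin{equation}\label{eq:ranges}
\begin{aligned}
\ran\hC&=\ker C,&\ker\hC&=\ran C,\\
\ran\hC\T&=\ker C\T,&\ker\hC\T&=\ran C\T .
\end{aligned}
\end{equation}
From $\theta\sigma-J=-B(M-\sigma\theta B^{-1})$ we get $r(\sigma)=d_0\det(H-\sigma\hC)$. For $H>0$, define
\[
\hp(\lambda)=\lambda^{-n}\det(\lambda-\hC H^{-1}).
\]
Together with Eq.~\eqref{eq:rends}, this yields
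\begin{subequations}\label{eq:dual}
\begin{align}
r(\sigma)&=d_0\det H\;\sigma^m\hp(1/\sigma),\\
p(0)&=d_0\det H\;\hp(0).\label{eq:sign}
\end{align}
\end{subequations}
Thus $p$ and $r$ are both Hurwitz exactly when $p$ and $\hp$ are. Consider the exchange
\begin{equation}\label{eq:swap}
(C,H,p,n)\longleftrightarrow(\hC,H^{-1},\hp,m).
\end{equation}
It preserves the relations~\eqref{eq:ranges}, the equality of the signs of $p(0)$ and $\hp(0)$, and the property $\ker C\ne\ker C\T$.

\subsection{Confining an instability to long waves}

A suitable interfacial energy turns a crossing of $p$ or $r$ into the first instability of the full system.

\begin{lemma}\label{lem:loc}
Let $H_t=H_0+tV$, with $H_0$ a reference and $V$ symmetric. Suppose that $p$ and $r$ are Hurwitz for $0\le t<t_c$. Suppose that at $t_c$ one simple real root or one simple conjugate pair, of $p$ or of $r$, crosses the imaginary axis with nonzero speed, while all other roots have negative real part. If the critical root is a zero root of $p$ and $m\ge1$, suppose also that $\deg r=m-1$ at $t_c$.

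Then, for large $\kappa$, the path $(H_t,\kappa H_0)$ has a pure onset at $t_c$. Just above $t_c$, the unstable modes form one band adjacent to $\theta=0$, which shrinks to zero as $t\downarrow t_c$. For type III, $\Omega$ is largest at $\theta=0$.
\end{lemma}

\begin{proof}
With $Q(\theta,\tau)=B(\theta)H_\tau$, the Jacobian on this path is
\begin{equation}\label{eq:curve}
J(\theta)=(1+\kappa\theta)\,Q(\theta,\tau),\qquad\tau=\frac{t}{1+\kappa\theta}.
\end{equation}
We first construct a smooth function $g(\theta,\tau)$ near $(0,t_c)$, with $g(0,t_c)=0$ and $\partial_\tau g>0$, whose sign for $\theta>0$ is that of the largest real part in the spectrum of $Q$.

If the critical root belongs to $r$, continue it to a root $\sigma$ of $\theta^{-m}\det(\theta\sigma-Q)$ and take $g=\re\sigma$. If it belongs to $p$, and either $m=0$ or the root is nonzero, continue it to an eigenvalue $\lambda$ of $Q$ and take $g=\re\lambda$. In both cases the noncritical modes decay, as in Lemma~\ref{lem:open}(a).

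In the remaining case, the $m-1$ roots of $r$ give $m-1$ decaying eigenvalues $\theta\sigma_k$. The noncritical roots of $p$ give $n-1$ more. The monic factors of $\det(\lambda-Q)$ formed by these two groups have analytic coefficients, because the power sums of each group are given by contour integrals. Dividing them out leaves $\lambda^2-g\lambda+h$, where $g(0,\tau)$ is the critical root of $p$. Here $r(0)\neq0$ on $[0,t_c]$, so $H_{t_c}>0$. For $\theta>0$ we therefore have $\det(-Q)>0$ and $h>0$. Thus $g$ has the required sign, and it bounds the real parts of both roots when it is positive.

Choose $\delta<t_c$ so small that all this holds, together with $g-\tau\partial_\tau g<0$, on the box $0\le\theta\le\delta$, $|\tau-t_c|\le\delta$. By Lemma~\ref{lem:open}, there are $\theta_0\in(0,\delta]$ and $\tau_0>0$ such that $Q$ is Hurwitz on
\begin{gather*}
\{0<\theta\le\theta_0,\ 0\le\tau\le t_c-\delta\}\\
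\text{and}\quad\{\theta>0,\ 0\le\tau\le\tau_0\}.
\end{gather*}
Take $\kappa$ with $(t_c+\delta)/(1+\kappa\theta_0)\le\tau_0$. For $0\le t\le t_c+\delta$ and $\theta>0$, the curve~\eqref{eq:curve} lies in these two regions or in the box.

The part of the curve in the box, if any, is an interval starting at $\theta=0$. On it, $G=(1+\kappa\theta)g$ satisfies
\begin{equation}
\frac{dG}{d\theta}=\kappa(g-\tau\partial_\tau g)+\frac t\tau\,\partial_\theta g\le-1
\end{equation}
once $\kappa$ is large, uniformly in $t$. Moreover, $G(0)=g(0,t)$ has the sign of $t-t_c$. So all modes with $\theta>0$ decay for $t\le t_c$, and a single band of width at most $g(0,t)$ grows just above $t_c$. For type III, $\Omega(\theta)\le G(\theta)<G(0)=\Omega(0)$ in this band.
\end{proof}

\subsection{Rank-one changes of the interactions}

Three lemmas supply the crossings that we need.

\begin{lemma}\label{lem:soft}
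Let the real matrix $X$ have rank $k\ge1$ and $k$ eigenvalues with negative real part. There is a unit vector $e\in\ran X\T$ such that the characteristic polynomial of $X[I+(w-1)ee\T]$ depends on $w$ only through one factor,
\begin{equation}\label{eq:factor}
\lambda+c_1w\quad\text{or}\quad\lambda^2+c_1(1+w)\lambda+c_2w,
\end{equation}
with $c_1,c_2>0$.
\end{lemma}

\begin{proof}
Take an invariant line or plane of $X\T$ belonging to a nonzero real eigenvalue or a conjugate pair. It lies in $\ran X\T$. In an orthonormal basis starting with this subspace, $X$ is block triangular. In the planar case, rotate the first two basis vectors until the first block has equal diagonal entries $-c_1$. With $e$ the first basis vector, the product multiplies the first column by $w$. This gives Eq.~\eqref{eq:factor}.
\end{proof}

The next lemma applies single-input pole placement~\cite{wonham} to $p$ while keeping $\hp$ under control.

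\begin{lemma}\label{lem:place}
Suppose that $\ker C\ne\ker C\T$. There are a reference $H_0$ and a vector $v$ such that, along $H_0+tvv\T$, both $p$ and $\hp$ are Hurwitz for $0\le t<t_c$, and either prescribed one of the following occurs at $t_c$:

(a) a simple real root of $p$ crosses zero with nonzero speed, and $\hp$ has a simple zero root;

(b) provided $n\ge2$, a simple conjugate pair of roots of $p$ crosses the imaginary axis with nonzero speed.

All other roots have negative real part at $t_c$. The statement also holds after the exchange~\eqref{eq:swap}, along $H^{-1}=H_0^{-1}+tvv\T$.
\end{lemma}

\begin{proof}
The two kernels have equal dimension, so some $\ell_0\in\ker C\T$ has $y_0=C\ell_0\ne0$. As $H_0$ varies over the references, $CH_0y_0$ covers an open subset of $\ran C$. If $n\ge2$, we can thus choose $H_0$ so that $y_0$ and $CH_0y_0$ are independent. Normalize $H_0=I$.

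We first control $\hp$. For $H=I+tvv\T$ and $\hat v=v/|v|$,
\[
H^{-1}=I+(w-1)\hat v\hat v\T,\qquad w=\frac1{1+t|v|^2}\in(0,1].
\]
Let $e\in\ran\hC\T=\ker C\T$ be given by Lemma~\ref{lem:soft} for $X=\hC$. When $\hat v=e$, at least $m-1$ roots of $\hp$ have negative real part for every $w\in[0,1]$. By compactness, this persists for $\hat v$ near $e$. A remaining root in the closed right half-plane must be real and simple. By Eq.~\eqref{eq:sign}, $\hp$ is then Hurwitz whenever $p(0)>0$, and has a simple zero root when $p(0)=0$.

We next move the roots of $p$. Choose $\ell\in\ker C\T$ near $e$ such that $y=C\ell\ne0$ and, if $n\ge2$, such that $y$ and $Cy$ are independent. These conditions hold at $\ell_0$, so they hold outside a proper algebraic subset of $\ker C\T$.

Set $v=\ell+\eta f$ and $t=\tau/\eta$. The polynomial $p$ is the characteristic polynomial of $CH$ on $\ran C$. Since $\ell\perp\ran C$, this restriction equals that of
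\begin{equation}\label{eq:feedback}
C+\tau(y+\eta Cf)f\T .
\end{equation}
At $\eta=0$, its characteristic polynomial is
\[
p_\tau(\lambda)=p_0(\lambda)\big[1-\tau f\T(\lambda-C)^{-1}y\big].
\]
Let $\pi$ be the monic polynomial of least degree $k$ with $\pi(C)y=0$. It divides $p_0$, and $k\ge\min(n,2)$. The vectors $y,\dots,C^{k-1}y$ are independent. Hence $\pi(\lambda)f\T(\lambda-C)^{-1}y$ ranges over all real polynomials of degree below $k$ as $f$ varies. For any real monic factor $\phi$ of $\pi$ and any real $\psi$ of lower degree, we can therefore arrange
\[
p_\tau=(\phi-\tau\psi)\,p_0/\phi .
\]
For (a), take $\phi$ of degree one or two and $\psi=\phi(0)$. For (b), take $\phi=\lambda^2+c_1\lambda+c_2$ and $\psi=c_1\lambda$. The coefficients of $\phi$ are positive, so $p_\tau$ is Hurwitz for $0\le\tau<1$ and has the required crossing at $\tau=1$.

The matrix~\eqref{eq:feedback} is smooth in $\eta$. By the implicit function theorem and compactness, this first crossing persists for small $\eta>0$, and $\hat v$ stays near $e$. The argument used only properties preserved by the exchange~\eqref{eq:swap}.
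\end{proof}

The last lemma shows that crossings are generically simple. Its graded scaling is borrowed from Fisher and Fuller~\cite{fisher}.

\begin{lemma}\label{lem:gen}
Let $E$ be a real $k\times k$ matrix such that $EM_0$ is Hurwitz for some $M_0>0$. For almost every $(M,v)$, with $M$ symmetric, the following holds. Whenever
\[
\chi_t(\lambda)=\det\big[\lambda-E(M+tvv\T)\big]
\]
has a nonzero imaginary root, its roots on the imaginary axis form one simple pair, which crosses with nonzero speed in $t$.
\end{lemma}

\begin{proof}
Consider the $k$-dimensional space of real monic polynomials of degree $k$. Those whose roots on the axis are exactly one simple pair form a smooth hypersurface, given locally by $\re\lambda=0$. Those with a pair and a further root on the axis, counted with multiplicity, form a set of dimension at most $k-2$. By Sard's theorem, almost every line is transverse to the first set and misses the second.

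The perturbation has rank one, so $\chi_t=(1-t)\chi_0+t\chi_1$ is a line. It suffices to show that the polynomial map $(M,v)\mapsto(\chi_0,\chi_1)$ has a surjective derivative at one point. It then has one almost everywhere, and preimages of null sets are null.

This property is invariant under congruence of $E$. We may thus take $E$ Hurwitz and in real Schur form, with equal, hence nonzero, diagonal entries in each $2\times2$ block. In such a block, the congruence $e_2\to e_2-(E_{21}/E_{11})e_1$ removes the lower entry. So we may take $E$ upper triangular and invertible.

Let $M=\diag(\epsilon^{2i})$ and $v=M^{1/2}u$. The matrix $M^{1/2}EM^{1/2}$ has entries $\epsilon^{i+j}E_{ij}$. Its eigenvalues $\lambda_i=E_{ii}M_{ii}$ are distinct for small $\epsilon$. Back substitution shows that its left and right eigenvectors are $e_i+O(\epsilon)$, so its spectral projectors $\Pi_i$ tend to $e_ie_i\T$. Finally,
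\[
\frac{\chi_1}{\chi_0}=1-\sum_i\frac{\lambda_i\,u\T\Pi_iu}{\lambda-\lambda_i}.
\]
Varying the $M_{ii}$ moves $\chi_0$ in every direction. Varying $u$ fixes $\chi_0$. At $u=(1,\dots,1)\T$, the Jacobian of $u\mapsto(u\T\Pi_iu)_i$ tends to $2I$, so $\chi_1$ also moves in every direction for small $\epsilon$.
\end{proof}

\section{Classification of instabilities}\label{sec:class}

The classification uses two conditions:
\begin{align}
&C+C\T\text{ has a positive eigenvalue},\tag{C1}\label{c1}\\
&\ker C\ne\ker C\T.\tag{C2}\label{c2}
\end{align}
The second implies the first. Indeed, if $C_s\le0$ and $Cu=0$, then $u\T C_su=0$, so $C_su=0$ and $C\T u=0$.

\begin{theorem}
Fix any network and any homogeneous steady state that admits a reference. A pure onset of a given type can be reached by varying the interactions $(H,K)$ if and only if the corresponding condition in Table~\ref{tab:types} holds. The conditions are necessary even when no reference exists.
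\end{theorem}

\begin{table}[h]
\caption{\label{tab:types}Necessary and sufficient conditions for an onset caused by interactions. Here $n=\rank C$ and $m=\dim\ker C$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Stationary (s) & Oscillatory (o)\\
\hline
Type I & never & (C1)\\
Type II & $m\ge1$ & $m\ge2$ and (C2)\\
Type III & $m=0$ or (C2) & $n\ge2$ and (C1)\\
\end{tabular}
\end{ruledtabular}
\end{table}

We prove the entries in turn. Any onset is preceded by stable pairs, so Lemma~\ref{lem:open}(c) and Eqs.~\eqref{eq:Chat}--\eqref{eq:dual} apply without a reference. In particular, $H\ge0$ at an onset, and $H>0$ if $r(0)\ne0$.

\subsection{Complex eigenvalues: Oscillatory onsets}

\subsubsection{Type I-o is possible if and only if (C1) holds}

At an onset, $M(\theta)>0$ for $\theta>0$. If $C_s\le0$, Eq.~\eqref{eq:lyap} gives $\Omega(\theta)<0$ there, which excludes type I.

Conversely, take any stable $(H,K_0)$ with $K_0>0$ and any $v$ with $v\T Cv>0$. Both conditions are open. Keep $H$ fixed and set
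\begin{equation}\label{eq:Kpath}
K_t=K_0+tvv\T,\qquad t\ge0 .
\end{equation}
Along this path $p$ and $r$ do not change, and $\det J(\theta)\ne0$ for $\theta>0$. Any onset on it is therefore pure and of type I-o. The trace of $J(\theta)$ changes by $t\theta\,v\T(C-\theta A)v$. For a fixed small $\theta>0$ this tends to $+\infty$, so the path becomes unstable.

It remains to find a point with stability just below and instability just above. All sets used here are semialgebraic, and a semialgebraic subset of the line is a finite union of points and intervals. Apply Lemma~\ref{lem:gen} with $E=B(\theta)$ and $M=H+\theta K_0$. By Fubini's theorem, we can choose $(K_0,v)$ so that its conclusion holds for almost all $\theta>0$, hence for all but finitely many.

The unstable values of $t$ form an open semialgebraic set. Its infimum $t_c$ is positive, and the path is unstable just above $t_c$. For $0<t<t_c$, an imaginary eigenvalue cannot occur at a nonexceptional $\theta$, since it would cross the axis and give instability below $t_c$. At each exceptional $\theta$, it occurs for finitely many $t$ only, because $\prod_{i<j}(\lambda_i+\lambda_j)$ is a polynomial in $t$ that is nonzero at $t=0$. The path is thus stable just below $t_c$.

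For a single matrix, the link between stability under all positive definite multipliers and a semidefinite symmetric part is classical~\cite{ostrowski,carlson}. Here it has a specific consequence: a stable state that violates the Glansdorff--Prigogine inequality $C_s\le0$ can always be driven into a wave instability by interfacial energy alone.

\subsubsection{Type II-o is possible if and only if $m\ge2$ and (C2) holds}

At such an onset $r$ has a nonreal pair of roots, so $m\ge2$. Also $r(0)\ne0$, so $H>0$. If (C2) fails, we can take $L=R$ in Eq.~\eqref{eq:Chat}. Then $\hC$ is symmetric and $\hC H^{-1}$ has a real spectrum, contradicting Eq.~\eqref{eq:dual}.

Conversely, use the exchanged form of Lemma~\ref{lem:place}(b). A simple pair of roots of $\hp$, hence of $r$, crosses the axis while $p$ stays Hurwitz. The path $H^{-1}=H_0^{-1}+tvv\T$ is the straight segment
\begin{equation}
H=H_0-t'H_0vv\T H_0,\qquad t'=\frac{t}{1+t\,v\T H_0v},
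\end{equation}
and $dt'/dt>0$. Lemma~\ref{lem:loc} gives a pure II-o onset.

\subsubsection{Type III-o is possible if and only if $n\ge2$ and (C1) holds}

A conjugate pair of roots of $p$ requires $n\ge2$. At a pure III-o onset $r(0)\ne0$, so $H>0$ at and near $t_c$. If $C_s\le0$, Eq.~\eqref{eq:lyap} then excludes instability near $t_c$.

Conversely, if (C2) holds, Lemmas~\ref{lem:place}(b) and~\ref{lem:loc} give the onset. If (C2) fails, normalize $H_0=I$. In the orthogonal splitting $\ran C\oplus\ker C$ we have $C=E\oplus0$ and $\hC=0\oplus\widehat E$, with $E$ Hurwitz. By (C1), $v\T Ev>0$ for some $v$. Take
\[
H_t=(M+tvv\T)\oplus I,
\]
with $(M,v)$ generic in the sense of Lemma~\ref{lem:gen} and $M$ so close to $I$ that $M\oplus I$ is a reference. Along this path $\hp$ is constant and $p(0)>0$, while $\tr CH_t\to+\infty$. So $p$ first ceases to be Hurwitz through a simple imaginary pair that crosses with nonzero speed. Lemma~\ref{lem:loc} applies.

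\subsection{Real eigenvalues: Stationary onsets}

\subsubsection{Type I-s is impossible}

At an onset $M(\theta)>0$ for $\theta>0$, so $\det J(\theta_c)=0$ requires $\det B(\theta_c)=0$. Lemma~\ref{lem:open}(c) excludes this when only the interactions vary.

If $C$ and $A$ also vary, the same argument shows that every I-s onset satisfies $\det(C-\theta_cA)=0$. It is always of R-type in the terminology of Ref.~\onlinecite{aslyamov}. This extends the Brusselator result of Ref.~\onlinecite{kumar} to all networks.

The restriction concerns onsets only. On the path~\eqref{eq:Kpath}, Eq.~\eqref{eq:lyap} confines growth to $\theta<\max_{u\neq0}(u\T Cu/u\T Au)$. On this range $J/t\to\theta Bvv\T$ uniformly as $t\to\infty$. For large $t$ the fastest mode is therefore real, and its position tends to $\theta=v\T Cv/(2v\T Av)$. Far beyond the wave onset, interactions do produce a dispersion curve of I-s shape.

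\subsubsection{Type II-s is possible if and only if $m\ge1$}

Type II requires $m\ge1$ by definition. Conversely, normalize $H_0=I$, take $e\in\ker C\T$ from Lemma~\ref{lem:soft} with $X=\hC$, and set $H_t=I-tee\T$. Since $H_tC=C$, the polynomial $p$ is constant. Put $w=1/(1-t)$ in Eq.~\eqref{eq:factor} and use Eq.~\eqref{eq:dual}. The only $t$-dependent factor of $r$ is
\[
1-t+c_1\sigma\quad\text{or}\quad1-t+c_1(2-t)\sigma+c_2\sigma^2 .
\]
It is Hurwitz for $t<1$, and one simple root crosses zero with nonzero speed at $t=1$. Lemma~\ref{lem:loc} applies.

\subsubsection{Type III-s is possible if and only if $m=0$ or (C2) holds}

Suppose that $m\ge1$ and (C2) fails. At a pure type III onset $r(0)\ne0$, so $H>0$. Since $\hC$ is symmetric, $\hC H^{-1}$ is diagonalizable of rank $m$, and $\hp(0)\ne0$. By Eq.~\eqref{eq:sign}, $p(0)\ne0$, so the onset is not stationary.

If $m=0$, normalize $H_0=I$ and use Lemma~\ref{lem:soft} with $X=C$ and $w=1-t$. Along $H_t=I-tee\T$, the first crossing is a simple zero root of $p$ at $t=1$, with nonzero speed. If (C2) holds, use Lemma~\ref{lem:place}(a), where the simple zero root of $\hp$ gives $\deg r=m-1$. In both cases Lemma~\ref{lem:loc} gives a pure III-s onset. This completes the proof of the theorem.

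\subsection{Role of the stoichiometry}

Complex-balanced states satisfy $C_s\le0$~\cite{evans}. Their only pure onset is therefore II-s if $m\ge1$, and III-s if $m=0$. The oscillatory modes found for such states in Ref.~\onlinecite{evans} cannot form a pure oscillatory onset.

Condition (C2) can be read from the cycles of the network. Assume $\rank C=\rank S$. For a conservation law $\ell$, let $w_\rho=\ell\cdot\nu_{+\rho}=\ell\cdot\nu_{-\rho}$ be the conserved amount that takes part in reaction $\rho$. Equation~\eqref{eq:C} gives
\begin{equation}\label{eq:cycle}
C\ell=\sum_\rho S_\rho\,w_\rho\,(j^*_{+\rho}-j^*_{-\rho}).
\end{equation}
The steady net current lies in $\ker S$. This space is spanned by its vectors of minimal support, the elementary cycles. If $c$ is an elementary cycle, then $(w_\rho c_\rho)_\rho$ lies in $\ker S$ exactly when $w_\rho$ is constant on the support of $c$. There are two cases.

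If $w_\rho$ is constant on each elementary cycle for every $\ell$, then $C\ell=0$ and (C2) fails. Type II-o is impossible for all such steady states and all interactions.

Otherwise, let $c$ be an elementary cycle on which some $w_\rho$ varies. In a reversible network, choose rates with $j^*_{\pm\rho}=1\pm\epsilon c_\rho$, and take $x_i^*=D_i=1$. At $\epsilon=0$ we have $C=-SS\T$. For small $\epsilon\ne0$, therefore, $\rank C=\rank S$ and the ideal mixture, with Jacobian $C-\theta I$, is a reference. By Eq.~\eqref{eq:cycle}, (C2) holds. Interactions can then produce type I-o, and type II-o if $m\ge2$, at arbitrarily small cycle affinity.

An example, with chemostats omitted, is
\begin{equation}
X_1\rightleftharpoons X_2,\qquad X_1+X_2\rightleftharpoons2X_1 .
\end{equation}
Its cycle has $w=(1,2)$ for the conserved total $x_1+x_2$. Adding one nonreacting species gives $n=1$, $m=2$, and hence type II-o. Three species is the minimum, since (C2) forces $n\ge1$. Adding $X_3\rightleftharpoons X_4$ instead gives $n=m=2$. This network shows all five possible types, again with the least possible number of species.

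\subsection{The Brusselator}

For the model of Ref.~\onlinecite{kumar}, with chemostat concentrations $a$ and $b$,
\begin{equation}
C=a\begin{pmatrix}b-1&b\\-b&-b\end{pmatrix},\qquad C_s=a\diag(b-1,-b).
\end{equation}
Here $m=0$, and (C1) means $b>1$. For $b>1$ and a state with a reference, interactions therefore produce exactly the types I-o, III-o and III-s. Nonreacting species only add zero rows and columns to $C$. They replace III-s by II-s and never allow II-o.

\subsubsection{Wave threshold}

We have $\tr J=\gamma+\beta\theta+\alpha\theta^2$, with
\begin{subequations}
\begin{align}
\gamma&=a[(b-1)H_{11}-bH_{22}],\\
\beta&=a[(b-1)K_{11}-bK_{22}]-\tr AH,\\
\alpha&=-\tr AK<0.
\end{align}
\end{subequations}
Suppose that $H>0$, $\gamma<0$, and $\det B(\theta)>0$ for all $\theta\ge0$. Then $\det J>0$, so stability is lost only through the trace. This happens at
\begin{equation}
\beta=2\sqrt{\alpha\gamma},\qquad\theta_c=\sqrt{\gamma/\alpha}.
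\end{equation}
Scaling up a given $K$ reaches this threshold if and only if $(b-1)K_{11}>bK_{22}$. The choice $K_{11}=K_{22}$ made in Ref.~\onlinecite{kumar} violates this inequality, which explains the absence of waves there.

For instance, take $a=2$, $b=4$, $U=0$, $\mu^0=0$, $D_1=D_2=1$ and $K=\diag(k,2-k)$. Then $x^*=(2,2)$ and
\begin{align*}
\det B&=16+4\theta+4\theta^2,\\
\tr J&=-1+(14k-18)\theta-4\theta^2 .
\end{align*}
Waves set in at $k=11/7$, with $\theta_c=1/2$ and frequency $\sqrt{855}/7$. This requires only two species, equal diffusion coefficients, and a convex free energy.

\subsubsection{Type IV is possible}

Reference~\onlinecite{kumar} also considers a type IV curve, with $\Omega(0)>0$ and $\partial_\theta\Omega(0)>0$, and argues that it cannot occur. That argument takes the sign of $\partial_\theta\det J(0)$ from an expansion valid only when $\det H=0$. For $a=1$, $b=9/2$, $\mu^0=0$ and $U=K=0$, the characteristic polynomial is
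\[
(\lambda-\tfrac72+D_1\theta)(\lambda+1+D_2\theta)+\tfrac92 .
\]
At $\theta=0$ its roots are $2$ and $1/2$, and $\partial_\theta\Omega(0)=D_2-2D_1$. The curve is of type IV for $D_2>2D_1$. Since the leading root is simple, it remains so for weak interactions.

\section{Conclusion}\label{sec:concl}

We have determined which Cross--Hohenberg onsets molecular interactions can cause in a thermodynamically consistent RD network (Table~\ref{tab:types}). The answer depends only on the size and rank of $C$, on whether its symmetric part has a positive eigenvalue, and on whether its left and right kernels agree. Interactions alone never give a Turing onset. They can give each of the other five types, and all three oscillatory onsets occur while the Hessian of the free energy is still positive definite.

The analysis is linear, so it does not determine the patterns selected beyond onset. It also gives no general bound on the interaction strength required, and for types II and III the sufficiency proofs use a stable local reference. Natural next steps are to treat bounded interactions and rate prefactors that depend on the concentrations, for which the factorization~\eqref{eq:J} no longer applies in this form.

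\begin{thebibliography}{99}
\bibitem{turing} A. M. Turing, Philos. Trans. R. Soc. London B \textbf{237}, 37 (1952).
\bibitem{cross} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{villar} E. Villar-Sep\'ulveda and A. R. Champneys, ``General conditions for Turing and wave instabilities in reaction-diffusion systems,'' J. Math. Biol. \textbf{86}, 39 (2023); arXiv:2609.28036.
\bibitem{brauns} F. Brauns and M. C. Marchetti, Phys. Rev. X \textbf{14}, 021014 (2024).
\bibitem{weyer} H. Weyer, C. Y. Leung, and E. Frey, ``Classification of intracellular protein patterns from reactive equilibria,'' arXiv:2608.13821.
\bibitem{thiele23} T. Frohoff-H\"ulsmann and U. Thiele, Phys. Rev. Lett. \textbf{131}, 107201 (2023).
\bibitem{cahn} J. W. Cahn and J. E. Hilliard, J. Chem. Phys. \textbf{28}, 258 (1958).
\bibitem{osmanovic} D. Osmanovi\'c and E. Franco, Phys. Rev. E \textbf{111}, 025404 (2025).
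\bibitem{thiele21} T. Frohoff-H\"ulsmann, J. Wrembel, and U. Thiele, Phys. Rev. E \textbf{103}, 042602 (2021).
\bibitem{carati} D. Carati and R. Lefever, Phys. Rev. E \textbf{56}, 3127 (1997).
\bibitem{aslyamov} T. Aslyamov, F. Avanzini, \'E. Fodor, and M. Esposito, Phys. Rev. Lett. \textbf{131}, 138301 (2023).
\bibitem{avanzini24} F. Avanzini, T. Aslyamov, \'E. Fodor, and M. Esposito, J. Chem. Phys. \textbf{161}, 174108 (2024).
\bibitem{avanzini26} F. Avanzini, T. Aslyamov, and M. Esposito, ``Identifying non-ideal reaction-diffusion systems unable to maintain diffusion out-of-equilibrium,'' arXiv:2607.06030.
\bibitem{evans} D. Evans, Y. Shen, and A. K. Omar, ``Emergent nonreciprocity in open thermodynamically-consistent chemical reaction networks,'' arXiv:2604.18528.
\bibitem{kumar} P. Kumar, M. Esposito, and T. Aslyamov, ``Classification of instabilities for the nonideal Brusselator model,'' arXiv:2601.12955.
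\bibitem{gp} P. Glansdorff and I. Prigogine, \emph{Thermodynamic Theory of Structure, Stability and Fluctuations} (Wiley, 1971).
\bibitem{wonham} W. M. Wonham, IEEE Trans. Autom. Control \textbf{12}, 660 (1967).
\bibitem{fisher} M. E. Fisher and A. T. Fuller, Proc. Cambridge Philos. Soc. \textbf{54}, 417 (1958).
\bibitem{ostrowski} A. Ostrowski and H. Schneider, J. Math. Anal. Appl. \textbf{4}, 72 (1962).
\bibitem{carlson} D. Carlson, Linear Algebra Appl. \textbf{1}, 59 (1968).
\end{thebibliography}

\end{document}
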